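# Universal quantum computation in the lattice Schwinger model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauge theories in one spatial dimension are the main testing ground for both tensor network methods and quantum simulators. Whether their real-time dynamics is truly beyond classical computers has remained unclear. We prove that it is as hard as general quantum computation: predicting a two-site density difference after a quench in the lattice Schwinger model is BQP-complete. The Hamiltonian is the standard one, with one fermion flavour, uniform and static couplings, and no external charges or background field. The circuit is written in an initial occupation-number state, and the couplings and evolution time depend only on its size. The construction combines resonant pair creation with the form of the one-dimensional Coulomb potential, and extends to quantum link chains of polynomially large spin. Unless BPP = BQP, no tensor network algorithm simulates these models in polynomial time for all couplings and initial states.

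## 1. Introduction

The state of a quantum many-body system has exponentially many components, but this alone does not make its dynamics hard to predict. Symmetries, constraints and limited entanglement often reduce the problem to a manageable size. Gauge theories are a natural place to ask how far such reductions go, since Gauss's law imposes a constraint at every lattice site.

Dalmonte and Montangero [1] reviewed two approaches to this question, tensor networks and quantum simulators. They stressed that tensor networks face no known barrier comparable to the Monte Carlo sign problem, although their efficiency out of equilibrium is not guaranteed. They also noted that an advantage of quantum simulators over classical computers had not been established.

The central example for both approaches is the Schwinger model, that is, quantum electrodynamics in (1+1)-d, in its Hamiltonian lattice form [2]. Its string breaking and scattering dynamics have been computed with matrix product states [3,4], and it has been run on quantum processors with four [5] and then more than a hundred qubits [6]. Efficient quantum algorithms are known [7,8], and measures of quantum complexity have been studied numerically [9]. To our knowledge, however, no hardness theorem is known for this model or for any other standard (1+1)-d gauge theory.

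The closest result in field theory is due to Jordan, Krovi, Lee and Preskill [10]. They proved BQP-completeness for a scalar field by writing the circuit into sources that depend on space and time. For Hubbard-type models, the circuit can be written into the lattice geometry [11]. Static, translation-invariant chains are also known to be universal [12–14], but their interactions are designed for the purpose and act on larger local spaces, of dimension ten in Ref. [13]. Static impurity models with a specially constructed interaction have recently been shown to be universal as well [15].

The Schwinger model offers none of these freedoms. After Gauss's law is solved, it has one qubit per site and two dimensionless couplings. Here we show that it is nevertheless universal. In a strong electric field, a particle–antiparticle pair can be created only at one resonant separation, so each possible pair is a two-level system. The Coulomb energy decides which pairs may appear or disappear, and inert charges in the initial state program these decisions.

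Several ingredients are borrowed:

- Effective spin models for Wannier–Stark resonances appear in Ref. [16]. We derive ours with a Schrieffer–Wolff transformation [17] and the energy punishment strategy described in Ref. [1].
- The clock follows Feynman [18], and the moving data block follows Ref. [19].
- Janzing and Wocjan [20] introduced the use of a Hadamard gate in every step, with signs stored in an extra bit.
- The propagation estimate follows Ref. [21].

The main new step is the realization of general local constraints with the Coulomb interaction alone.

Section 2 defines the model and states the theorem. Section 3 derives the effective dynamics of pair creation, and Section 4 turns it into constrained dynamics of our choice. Section 5 builds the computer and completes the proof. Sections 6 and 7 discuss consequences and limitations.

## 2. The Schwinger model on a lattice

Consider staggered fermions on an open chain with an even number $N$ of sites:

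$$
H=-w\sum_{x=1}^{N-1}\big(\psi_x^\dagger U_x\psi_{x+1}+\text{h.c.}\big)+m\sum_{x=1}^N(-1)^xn_x+\frac{g^2}{2}\sum_{x=1}^{N-1}E_x^2 . \tag{1}
$$

Here $n_x=\psi_x^\dagger\psi_x$, the integer $E_x$ is the electric field on the link $(x,x+1)$, and $U_x$ raises it by one. Physical states obey Gauss's law,

$$
E_x-E_{x-1}=n_x-\frac{1-(-1)^x}{2},\qquad E_0=E_N=0 . \tag{2}
$$

The occupation strings with $N/2$ fermions therefore form a basis of the physical space, and $U_x$ can be dropped.

We study the following **quench problem**, in units $w=1$. The input is such a string, rational numbers $m,g^2,t\in[0,N]$, and two sites $x_0,x_1$. The string evolves under $H$ for a time $t$, and $O=n_{x_1}-n_{x_0}$ is measured. Given the promise $|\langle O\rangle|\ge1/6$, the task is to find the sign of $\langle O\rangle$.

**Theorem.** *The quench problem is BQP-complete. In the reduction from a quantum circuit, $m$, $g^2$ and $t$ depend only on the size of the circuit.*

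Membership in BQP is standard. By Eq. (2) and a Jordan–Wigner transformation, $H$ is a sum of $O(N^2)$ one- and two-qubit terms of polynomial norm, so a product formula simulates it efficiently [22]. The next three sections prove hardness. Throughout, $C$ denotes constants independent of the circuit and of the length of the chain.

## 3. Pair creation in a strong electric field

### 3.1. Fermions in a tilted lattice: resonant channels

Single out a window of $W$ consecutive sites, with $W$ even, and relabel them $1,\dots,W$ without changing parities. We fill all sites to the left of the window and empty all sites to its right. These two regions act as the plates of a capacitor.

Let $\mathcal K$ be the space of physical states with these plates. Let $F$ be an integer within $W$ of the field entering the window. We use the identity

$$
\tfrac12E^2=\tfrac12(E-F)(E-F+1)+(F-\tfrac12)E+\text{const}
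$$

and choose units in which $g^2(F-\frac12)=1$. Inserting Gauss's law in the linear term, we find on $\mathcal K$

$$
H=\text{const}+\hat h+g^2\mathcal E+H_{\rm edge},\qquad \mathcal E=\frac12\sum_{x=1}^{W-1}(E_x-F)(E_x-F+1). \tag{3}
$$

A hat denotes second quantization. The one-particle matrix $h$ acts in the window, with hopping $-w$ and potential $m(-1)^x-x$. The term $H_{\rm edge}$ is the hopping across the two ends of the window. The operator $\mathcal E$ is integer valued, with $\|\mathcal E\|\le CW^3$.

Fix an odd integer $s\ge3$. At $m=s/2$ the potential is

$$
h_0(x)=\tfrac s2(-1)^x-x .
$$

Its only degeneracies are between an odd site $y$ and the even site $y+s$: the field pays for the mass of a pair exactly at separation $s$. We call $\{y,y+s\}$ the *channel* $y$.

A channel is *filled*, *empty* or *active* if it contains two, zero or one fermions. An active channel $y_i$ is a *spin*. It is down ($\nu_i=0$) when the fermion sits at $y_i$, and up ($\nu_i=1$) when it sits at $y_i+s$, that is, when a pair has been created.

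A *background* assigns a type to every channel, subject to three conventions:

- Channels with $y\le2s$ are filled, as are the unpaired sites at the left end.
- Channels with $y\ge W-3s$ are empty, as are the unpaired sites at the right end.
- Active channels lie at least $5s$ sites from both ends.

### 3.2. Energy punishment by the Coulomb interaction

Raising spin $i$ lowers the field by one on the links $I_i=\{y_i,\dots,y_i+s-1\}$. Let $E^0_x$ be the field when all spins are down. Raising spin $i$ then changes $\mathcal E$ by the *local field*

$$
\varphi_i=h_i+\sum_{j\ne i}J_{ij}\nu_j,\qquad h_i=-\sum_{x\in I_i}(E_x^0-F),\qquad J_{ij}=\max(s-|y_i-y_j|,0). \tag{4}
$$

We call spin $i$ *resonant* when $\varphi_i=0$. The *resonance graph* joins two spin configurations that differ by the flip of one resonant spin, and $A$ denotes its adjacency matrix. For suitable couplings, the Schwinger model performs a quantum walk on this graph.

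**Lemma 1.** *There are a rational polynomial $\mu$ with $\mu(0)=0$ and constants $C,\lambda_0$, depending only on $s$, with the following property. Set*

$$
w=\lambda\le\lambda_0,\qquad m=\frac s2+\mu(\lambda),\qquad \Omega=\frac{\lambda^s}{[(s-1)!!]^2},\qquad K=\frac{g^2}{\Omega},\qquad t=\frac\tau\Omega .
$$

*For every background and every spin configuration $|\nu\rangle$, the state $e^{-iHt}|\nu\rangle$ differs in norm from $e^{\pm i\tau A}|\nu\rangle$, up to a global phase, by at most*

$$
C\lambda W^4(1+K)(1+\tau)+\frac{2W(1+W\tau)}{K}. \tag{5}
$$

*The sign in the exponent depends only on $s$.*

*Proof.* **One-particle problem.** Write $h=h_0+\lambda T+\mu Z$, where $T$ has entries $-1$ between neighbours and $Z=\mathrm{diag}\,(-1)^x$. We construct $\mu=\sum_{j=1}^s\mu_j\lambda^j$ and a real antisymmetric matrix $S=\sum_{j=1}^s\lambda^jS_j$ order by order.

The coefficient of $\lambda^j$ in $e^{-S}he^S$ is $[h_0,S_j]+\mu_jZ+Y_j$, where the real symmetric matrix $Y_j$ is determined by lower orders. Set

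$$
(S_j)_{xy}=-\frac{(Y_j)_{xy}}{h_0(x)-h_0(y)}
$$

when the denominator is nonzero, and $(S_j)_{xy}=0$ otherwise. By induction, $Y_j$, $S_j$ and $[h_0,S_j]$ have range at most $j$ and entries bounded independently of $W$. More than $j$ sites from the ends, they are invariant under translation by two sites. We choose $\mu_j$ so that the diagonal of $\mu_jZ+Y_j$ is constant there.

Apart from the zeroth order, $h_0$ enters only through the bounded commutator $[h_0,S]$. Hence

$$
e^{-S}he^S=h_0+D+\Delta,\qquad [D,h_0]=0,\qquad \|\Delta\|\le C\lambda^{s+1}. \tag{6}
$$

The only possible off-diagonal entries of $D$ join $y$ to $y+s$, and they first arise at order $s$. Call them $\omega\lambda^s$.

Let $c_j$ be the coefficient of $\lambda^j$ in $(e^S)_{y+j,y}$, which is the lowest order at which this entry can be nonzero. Comparing that order in $he^S=e^S(h_0+D+\Delta)$ gives

$$
c_0=1,\qquad [h_0(y+j)-h_0(y)]\,c_j=c_{j-1}\quad(0<j<s),\qquad \omega=-c_{s-1}.
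$$

The bracket equals $-j$ for even $j$ and $s-j$ for odd $j$. Thus $\omega\lambda^s=\pm\Omega$, with the same sign for all channels.

**Many-particle problem.** Put $\mathcal U=e^{\hat S}$ and $H_1=\hat h_0+\hat D+g^2\mathcal E$. Second quantization increases norms by at most a factor $W$. On $\mathcal K$ we therefore have $\|\mathcal U-1\|\le CW\lambda$ and

$$
\|(\hat h+g^2\mathcal E)\,\mathcal U-\mathcal UH_1\|\le CW\lambda^{s+1}+Cg^2W^4\lambda .
$$

The Hamiltonian $H_1$ conserves the occupation of every channel and of every unpaired site. In $\phi(t)=e^{-iH_1t}|\nu\rangle$, the first $s+1$ sites of the window thus remain filled.

At the left edge, a fermion can only hop into site 1. Up to a remainder of norm $C\lambda^{s+1}$, the matrix $e^S$ has range $s$. Since $\mathcal U^\dagger\psi_1^\dagger\,\mathcal U=\sum_x(e^S)_{1x}\psi_x^\dagger$, the Pauli principle gives $\|\psi_1^\dagger\,\mathcal U\phi(t)\|\le C\lambda^{s+1}$. The right edge is treated in the same way.

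Duhamel's formula, applied to $\mathcal U\phi(t)$, now bounds the distance between $e^{-iHt}|\nu\rangle$ and $\phi(t)$, up to a phase, by the first term of Eq. (5).

**Projection on resonant flips.** The bilinears $\psi_{y_i}^\dagger\psi_{y_i+s}+\text{h.c.}$ commute with each other and act as spin flips. Let $X$ be their sum, so that $\|X\|\le W$. The diagonal part of $\hat h_0+\hat D$ is constant on a given background. Hence $H_1t=\tau(\pm X+K\mathcal E)+\text{const}$.

Let $P$ project on the initial value $\mathcal E_0$ of $\mathcal E$, so that $PXP=AP$. Define $G=(\mathcal E-\mathcal E_0)^{-1}(1-P)XP$. Since $\mathcal E$ is integer valued, $\|G\|\le W$. For the upper sign,

$$
[X+K(\mathcal E-\mathcal E_0)]\Big(P-\frac GK\Big)-\Big(P-\frac GK\Big)A=\frac{GA-XG}{K},
$$

and the right side has norm at most $2W^2/K$. A second application of Duhamel's formula gives the second term of Eq. (5). The lower sign follows by replacing $X$ with $-X$. ∎

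The matrix $A$ is real, so the sign in the exponent does not affect occupation probabilities.

### 3.3. Inert charges: programming the local fields

The couplings $J_{ij}$ are fixed by the positions of the spins. The fields $h_i$, in contrast, can be set independently by arranging the filled and empty channels.

**Lemma 2.** *Fix an odd $s_0$, and let $L$ be a sufficiently large odd integer, depending only on $s_0$. Put $s=Ls_0$, and place spins at $y_i=y_0+4L\xi_i$, with distinct integers $\xi_i$ and at least $5s$ sites from the ends of the window. For every integer $F\ge3W$, any integer fields with $|h_i|\le s_0s$ are realized by an efficiently computable background, on a chain with $2F\le N\le7F$.*

*Proof.* Start by making the inactive channels with $2s<y<W-3s$ alternately filled and empty. A filled channel has charge $+1$ at $y+s$, and an empty one has charge $-1$ at $y$. Therefore

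$$
E_x^0=\text{const}+\big(\#\{\text{filled }y\le x\}-\#\{\text{empty }y\le x\}\big)-\#\{\text{filled }y:\ x-s<y\le x\}.
$$

On the links of the sets $I_i$, the bracket takes at most two consecutive values. The last term is within $C(s_0)$ of $s/4$, because an interval of length $s$ contains at most $s_0$ spins.

Every two sites of the left plate add one unit of flux. We choose its length so that $|E_x^0-F|\le C(s_0)$ on all these links, and we choose the right plate to make the chain neutral. This gives the stated bounds on $N$. At this stage, each $h_i$ is within $C(s_0)L$ of its target.

A *shift* exchanges a filled channel $y$ with an empty channel $y+2$. It lowers the field on the four links $y$, $y+1$, $y+s$ and $y+s+1$. By Eq. (4), it raises $h_j$ by

$$
2,\ 1,\ 0\qquad\text{if}\qquad |y+1-y_j|<s,\ =s,\ >s,\quad\text{respectively}. \tag{7}
$$

To adjust $h_i$, we use the zone of channels with $|y-y_i-s|<L/2$. These zones are disjoint and contain no spins, since $s$ is an odd multiple of $L$. For $j\ne i$, the points $y_j\pm s$ are at least $2L$ away from $y_i+s$. Hence all shifts in the zone have the same effect on $h_j$.

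Take in the zone the two central channels $y_i+s\pm1$, and a block of $2n_0$ channels on either side, with $n_0\ge L/10$. The central channels allow one shift in a definite direction $\epsilon_0=\pm1$. Each block allows any net number of shifts up to $n_0(n_0-1)/2$ in absolute value.

Perform net numbers $a$, $\epsilon$ and $-a-\epsilon$ of shifts in the left block, the centre and the right block, with $\epsilon\in\{0,\epsilon_0\}$. By Eq. (7), $h_i$ changes by $2a+\epsilon$ and all other fields are unchanged. The available range grows as $L^2$, so it exceeds $C(s_0)L$ for large $L$. ∎

## 4. How to engineer constraints with the Coulomb interaction

A single spin is resonant for only one value of the field produced by the others. A computer, however, must update the same bit in many different environments. We overcome this mismatch by storing each bit in several spins.

**Lemma 3.** *Consider a chain of bits in which bit $Q$ may flip when a Boolean function $f_Q$ of the other bits within distance $R$ equals one. Assume $f_Q\equiv0$ for the $R$ bits next to each end. Let $\mathcal G$ be a set of strings closed under allowed flips. Suppose that in each string of $\mathcal G$, any two bits that may flip are within distance $R$.*

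*Then there are an odd $s_0$, depending only on $R$, and efficiently computable positions and fields as in Lemma 2, with the following property. The flip graph of $\mathcal G$, with every edge replaced by a path of $16R+12$ edges, is a union of connected components of the resonance graph.*

The proof occupies Sections 4.1–4.3. We measure positions and fields in units of $4L$, so that $J_{ij}=\max(\rho-|\xi_i-\xi_j|,0)$ with $\rho=s_0/4$.

### 4.1. Nested shells of charge

A *doublet* of radius $r$ consists of two up spins at $\Xi\pm r$. On a spin at $\Xi+\xi$ within range of both, it exerts the field

$$
2\rho-2\max(|\xi|,r). \tag{8}
$$

This is a one-dimensional shell theorem: the radius is felt inside the doublet and is invisible outside.

We group the spins into narrow clusters called *stations*. Each bit $Q$ owns a *reading station* $\mathsf S_Q$ with index $2Q$, and a *private station* $\mathsf P_Q$ with index $2Q+1$. The private station stores $Q$. The reading station stores a copy of every other bit within distance $R$ of $Q$.

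Each stored bit occupies a *shell*, numbered $\ell=1,2,\dots$ from the centre. Put $M=4^R$. Shell $\ell$ has four spins, and represents the value $b\in\{0,1\}$ by a doublet of radius

$$
a_\ell(b)=2M\ell+2^{\ell-1}b .
$$

Between shells $\ell$ and $\ell+1$ we place *helper* spins. For each pattern $p$ of the bits in the shells $\ell'>\ell$, there are two of them, at radius

$$
r_\ell(p)=2M(\ell+1)-1-v(p),\qquad v(p)=\sum_{\ell'>\ell}2^{\ell'-1}p_{\ell'}<M . \tag{9}
$$

For $\ell\ge1$, these helpers belong to the bit stored in shell $\ell$. Helpers with $\ell=0$ occur only in reading stations. Those in $\mathsf S_Q$ belong to $Q$, and are present only for patterns with $f_Q(p)=1$. The left spin of each such pair is called a *probe*.

If $f_Q\equiv0$, we omit the helpers of $Q$ and give its shell spins positive fields $h_i$. Since $J_{ij}\ge0$, these spins never flip.

By Eq. (8), the outer shells exert on everything inside them a field $\text{const}-2v(p)$. The helper doublet of the same pattern exerts $\text{const}+2v(p)$. **A helper can thus read the outer shells and then screen them.**

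The width of a station and its number of spins are bounded in terms of $R$. With $R_1=16R+1$ and a large integer $\Gamma$, we choose the centres and the range as

$$
\Xi_j=2j\,\Gamma^{R_1+1}+\Gamma^{1+(j\bmod R_1)},\qquad \rho=R_1\Gamma^{R_1+1}+\tfrac14 . \tag{10}
$$

Then $s_0=4\rho$ is odd. All spins of stations $j$ and $j'$ interact if $|j-j'|\le8R$, in which case we say that the stations are *in range*. Otherwise none of them interact.

This choice gives a **counting property**. If two configurations of the other spins exert the same field on a spin in station $j_0$, they have equal numbers of up spins in every station in range.

To see this, let $\delta_j$ be the differences of these numbers. The difference of the fields is

$$
\sum_{|j-j_0|\le8R}\delta_j\big(\rho-|\Xi_j-\Xi_{j_0}|\big)
$$

plus a term bounded independently of $\Gamma$. Up to bounded terms, this is a polynomial in $\Gamma$ with bounded integer coefficients. For $j\ne j_0$, the coefficient of $\Gamma^{1+(j\bmod R_1)}$ is $\pm\delta_j$. For large $\Gamma$, the difference can therefore vanish only if all these $\delta_j$ are zero. The remaining term $\delta_{j_0}\rho$ then forces $\delta_{j_0}=0$.

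### 4.2. Flipping a bit

A bit string is represented by the *rest configuration* in which every shell holds its doublet and all helpers are down.

A bit $Q$ that can flip is stored in $\kappa=2R+1$ stations $\mathsf T_1=\mathsf P_Q,\mathsf T_2,\dots,\mathsf T_\kappa$. Put $\mathsf T_0=\mathsf S_Q$. We call $\mathsf T_0,\dots,\mathsf T_\kappa$ the stations of $Q$. Their indices are all within $2R$ of $2Q$.

When $f_Q=1$, the path that takes $Q$ from 0 to 1 has three stages. In each doublet of stages I and II, the left spin is flipped first.

- **Stage I.** For $l=0,\dots,\kappa$, raise the helper doublet of $Q$ in $\mathsf T_l$ that matches the actual pattern.
- **Stage II.** For $l=1,\dots,\kappa$, raise the doublet of value 1 in the shell of $Q$ in $\mathsf T_l$. Then, in the same order, lower the doublets of value 0.
- **Stage III.** Lower the helper spins in the reverse order of stage I.

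The path has $8\kappa+4=16R+12$ edges. Each interior configuration determines $Q$ and all the other bits, so different paths have disjoint interiors.

We choose each $h_i$ so that spin $i$ is resonant at the moment when it is to be flipped. We call the state of the other spins at that moment its *reference environment*. Equation (8) shows that this choice is consistent:

- Doublets in other stations and in inner shells contribute a field independent of their radii.
- A helper feels the outer shells only through its own pattern. It does not feel the value of $Q$, so its field is the same in stages I and III.
- For a shell spin of $Q$, the helper doublet cancels the dependence on the outer shells.

The same rules define $h_i$ for helpers whose patterns never occur. In the original units all the fields are integers, and $|h_i|\le\sum_jJ_{ij}\le s_0s$, as Lemma 2 requires.

### 4.3. Absence of other resonances

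It remains to show that the dynamics cannot leave these paths. Define the *excess* $e_j$ of station $j$ as its number of up spins minus twice its number of shells. At rest, $e=0$. In the interior of a path of $Q$, the vector $e$ is nonnegative, is supported on the stations of $Q$, and is positive at $\mathsf S_Q$.

For a spin $i$, let $e^{(i)}$ be the excess computed without counting $i$. Let $\bar e^{(i)}$ be the same quantity in its reference environment. By the counting property, resonance requires $e^{(i)}=\bar e^{(i)}$ on all stations in range. Let $Q'$ be the bit to which $i$ belongs.

**Probes.** For a probe, $\bar e^{(i)}=0$. At rest, it is resonant exactly when its pattern is present, because $v$ is injective.

In the interior of a path of $Q$, a probe that is up is resonant only when no other helper is up. Its flip is then an edge of the path.

A probe that is down can be resonant only if $\mathsf S_Q$ is out of range. Its station then stores no copy of $Q$, and every station in range has zero excess and holds only its shell doublets. The probe therefore feels the same field as at the start of the path. Resonance would mean that $Q$ and $Q'$ may both flip in that string while more than $R$ apart, which is excluded by assumption.

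**Other spins must belong to the active bit.** For every spin other than a probe, $\bar e^{(i)}$ is positive at $\mathsf S_{Q'}$. Such a spin is never resonant at rest.

Suppose it is resonant in the interior of a path of $Q$. Then $\mathsf S_{Q'}$ is a station of $Q$. All stations of $Q$ are consequently within index distance $6R$ of spin $i$, and $e^{(i)}=\bar e^{(i)}$ holds everywhere.

If $\bar e^{(i)}$ is positive at $\mathsf P_{Q'}$, then $Q'=Q$, since a private station is used only by its owner. Otherwise $i$ is the second or third helper spin raised in stage I, and $\bar e^{(i)}$ is supported on $\mathsf S_{Q'}$ alone. If $Q'\ne Q$, this spin is down, so $e^{(i)}=e$ is positive at $\mathsf S_Q$. This is a contradiction. Hence $Q'=Q$ in all cases.

**Helpers of $Q$.** Suppose $i$ occupies place $a$ in the order of stage I. Then $\bar e^{(i)}$ has total $a-1\le2\kappa+1$. Inside stage II the total of $e$ exceeds $2\kappa+2$, so $i$ cannot be resonant there. Elsewhere, this total equals the number of helper spins that are up.

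If $i$ is up, it must therefore be the last helper raised. If it is down, exactly $a-1$ helpers must be up. In the latter case, let $p$ be its pattern and $p_*$ the actual one. By Eqs. (8) and (9), its local field is

$$
\varphi_i=-2[v(p_*)-v(p)]\ \ \text{(left spin)},\qquad \varphi_i=-[v(p_*)-v(p)]\ \ \text{(right spin)}.
$$

It is resonant only for $p=p_*$. Both cases give edges of the path.

**Shell spins of $Q$.** Here $\bar e^{(i)}$ has total at least $2\kappa+2$, so the configuration must lie in stage II, endpoints included. The actual and reference environments of $i$ then differ by a block of consecutive flips of stage II that does not contain $i$. If the block is empty, flipping $i$ is an edge of the path.

A nonempty block that preserves all excesses would consist of the last $c$ raisings and the first $c$ lowerings, with $1\le c<2\kappa$. In $\mathsf T_1$, such a block contains $\max(0,c-2\kappa+2)$ raisings and $\min(c,2)$ lowerings. These numbers differ because $\kappa\ge2$. Hence no other shell spin is resonant, and Lemma 3 is proved. ∎

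We read a bit $Q$ from its *display spin*, the left spin of the doublet of value 1 in $\mathsf P_Q$. It equals $Q$ at rest and flips at a fixed place along every path of $Q$.

### 4.4. From bits to symbols

Consider now a row of cells with symbols from a fixed finite alphabet. A *move* exchanges $(\alpha,\beta)\leftrightarrow(\alpha',\beta')$ in two adjacent cells, with $\alpha'\ne\alpha$ and $\beta'\ne\beta$. It may depend on the position and on the symbols in the two neighbouring cells. Take a set of strings closed under moves, such that in each string all applicable moves involve one common cell.

Give each cell one bit per symbol, of which exactly one is on. Add a *marker* bit for each possible move and context at each position. A move is carried out by six flips: marker on, $\alpha'$ on, $\beta'$ on, $\alpha$ off, $\beta$ off, marker off. The constraints are as follows.

- A marker may flip when its four cells show exactly the old or the new symbols in the right context, and all other markers within two positions are off.
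- A symbol bit may flip when a marker involving it is on, and the other three symbol bits of that move have the values they have at that point of the sequence.

Along the sequence, the bits $(\alpha',\beta',\alpha,\beta)$ take the values $0011$, $1011$, $1111$, $1101$, $1100$. In each of these states, the constraints allow only the preceding and following flips. Markers more than two positions away do not see the changing cells, and are inapplicable by assumption.

After adding frozen bits at the ends, Lemma 3 applies with a constant $R$. **The resonance graph therefore reproduces the graph of moves, with each edge replaced by a path of the same constant length $\Lambda=6(16R+12)$.**

## 5. A quantum computer in the flux string

Every problem in BQP is decided by a uniform family of circuits of Toffoli and Hadamard gates acting on a computational basis state [23]. Take such a circuit on $n\ge2$ qubits, with error probability at most $1/20$. Let $p_{\rm acc}$ be its acceptance probability, and put $\zeta=2p_{\rm acc}-1$, so that $|\zeta|\ge0.9$.

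### 5.1. A head acting on a queue

The cells contain blanks $\bullet$, $n$ data bits, and one head. The head has a register $\eta=(\sigma,q,z,w_1,w_2)$ of five bits. It is either moving left, written $\lhd_\eta$, or moving right while carrying a data bit $b$, written $\rhd_{\eta,b}$.

At the start of round $r$, the head is in cell $r$, followed by the $n$ data bits. The rules are

$$
\begin{aligned}
(\lhd_\eta,b)&\to(\bullet,\rhd_{G_r(\eta,b)})&&\text{head in cell }r\text{, no data bit on its left},\\
(\rhd_{\eta,b},b')&\to(b',\rhd_{\eta,b}),\\
(\rhd_{\eta,b},\bullet)&\to(b,\lhd_\eta)&&\text{next cell on the right blank},\\
(b,\lhd_\eta)&\to(\lhd_\eta,b).
\end{aligned}\tag{11}
$$

Here $G_r$ is a permutation of $(q,z,w_1,w_2,b)$. In one round, the head picks up the front bit, carries it to the back, and returns to cell $r+1$. This takes $2n+1$ steps.

We include the first rule only for $|r|\le T$, with $T$ fixed below. Apart from the two ends of the history, exactly one rule applies forwards and one backwards at every stage.

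Each rule is preceded by a branching, and so stands for two moves:

$$
q=i\ \longmapsto\ q=j,\qquad \sigma\longmapsto\sigma\oplus ij,\qquad j=0,1. \tag{12}
$$

The strings are thus arranged in layers, labelled by a step number $k$. Each layer contains all values of the $n+5$ bits, and each vertex has two edges to every adjacent layer. The initial vertex is the start of round 0, at $k=0$, with $\eta=0$ and the circuit input in the queue.

Flipping $\sigma$ is a symmetry of this graph. On antisymmetric states, Eq. (12) produces the signs $(-1)^{ij}$. Each step then corresponds to a unitary $U_k$, consisting of a Hadamard gate on $q$ followed by a permutation. Since $2n+1$ is odd, the net effect on $q$ between two pick-ups is one Hadamard gate.

We program the permutations $G_r$ as follows.

1. For $r\le0$, $G_r$ is the identity. The permutation $G_1$ swaps $q$ and $z$. At that point $q$ has undergone $2n+2$ Hadamard gates, so $z$ is left in $|0\rangle$.
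2. For a Toffoli gate, swap the two controls into $w_1,w_2$ when they reach the front. Apply the gate when the target reaches the front, and later swap the controls back.
3. For a Hadamard gate, swap the data qubit into $q$. Move it to $w_1$ in the next round, and return it to its place when that place reaches the front.
4. After the circuit, in a round $r_*$ with the answer bit $b$ at the front, replace $z$ by $z\oplus b$. This bit is removed from the head and left in cell $r_*$ as a symbol $Y_z$, in place of the blank. All later $G_r$ are trivial.

Each gate takes $O(n)$ rounds. The auxiliary qubits displaced in items 2 and 3 undergo only swaps and Hadamard gates, so they stay unentangled with the data. We pad with idle rounds so that the output step, from layer $k_*$ to layer $k_*+1$, depends only on the size of the circuit.

This machine meets the conditions of Section 4.4 with an alphabet independent of the circuit. Hence $R$, $s_0$, $L$, $s$ and $\Lambda$ are absolute constants.

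For $z=0,1$, let $x_z$ be the even site of the display spin of the bit "$Y_z$ in cell $r_*$". The observable $O=n_{x_1}-n_{x_0}$ vanishes before a fixed place on the output paths and equals $2z-1$ after it.

### 5.2. Signs from positive amplitudes

Both $A$ and $O$ commute with the flip of $\sigma$. The initial vertex has equal weight in the symmetric and antisymmetric sectors, so

$$
\langle O\rangle=\tfrac12\langle O\rangle_++\tfrac12\langle O\rangle_- . \tag{13}
$$

**The symmetric sector gives no signal.** It is the walk on the graph obtained by forgetting $\sigma$. In the step that applies $G_1$, the branching label $j$ becomes the value of $z$. Later, $z$ is only the target of one controlled NOT before it is written out.

Exchange $j=0$ and $j=1$ in that step, flip $z$ at all later steps, and leave all earlier steps unchanged. This is a graph automorphism that fixes the initial vertex and reverses $O$. Therefore $\langle O\rangle_+=0$ at all times.

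**The antisymmetric sector runs the circuit.** Each layer carries the space $\mathcal H$ of $n+4$ qubits. Each of the $\Lambda-1$ interior positions between two layers carries $\mathcal H\otimes\mathbb C^2$, where the second factor records $j$.

Layer $k$ couples to the first interior position through $\sqrt2\,V_k$, and layer $k+1$ couples to the last one through $\sqrt2\,V'_k$. Both $V_k$ and $V_k'$ are isometries, since each vertex has two edges in each direction. Equation (12) gives

$$
V_k'^\dagger V_k=U_k/\sqrt2 .
$$

Let $\Psi_0$ be the initial data state, and define $\Psi_{k+1}=U_k\Psi_k$ for positive and negative $k$. Put $\alpha_k=V_k\Psi_k$ and $\beta_k=V_k'\Psi_{k+1}$. These are unit vectors satisfying

$$
\langle\beta_k|\alpha_k\rangle=\frac1{\sqrt2},\qquad V_k'^\dagger\alpha_k=\frac{\Psi_{k+1}}{\sqrt2},\qquad V_k^\dagger\beta_k=\frac{\Psi_k}{\sqrt2}. \tag{14}
$$

The states $\Psi_k$, together with $\alpha_k$ and $\beta_k$ at each interior position, therefore span an invariant subspace.

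On this subspace, $A$ acts as a periodic *clock Hamiltonian* that does not depend on the circuit. Each period has one vertex and a path of $\Lambda-1$ sites with a two-dimensional internal space. The ends of the path couple to the vertices through $\sqrt2\,\alpha$ and $\sqrt2\,\beta$, where $\alpha,\beta$ are fixed unit vectors with overlap $1/\sqrt2$.

Let the clock position $\mathcal X$ equal $k$ on layer $k$, and $k+\frac12$ between layers $k$ and $k+1$. For $\mathcal X\ge k_*+1$, the output bit is untouched, so $O$ commutes with $U_k$ and is intertwined by $V_k$ and $V_k'$. Its compression to that part of the clock space is $\zeta$ times the identity. For $\mathcal X\le k_*$, it vanishes. Consequently,

$$
\big|\langle O\rangle_--\zeta\Pr(\mathcal X\ge k_*+1)\big|\le\Pr\big(\mathcal X=k_*+\tfrac12\big). \tag{15}
$$

### 5.3. Ballistic motion of the clock

We first consider an infinite clock. Its Bloch matrix is Hermitian and analytic in the momentum $\vartheta$. It therefore has real-analytic eigenvalues $\varepsilon_a(\vartheta)$ and orthonormal eigenvectors [24]. Let $c_a(\vartheta)$ be their overlaps with the initial vertex.

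We claim that flat bands have $c_a\equiv0$. Let $B$ be the adjacency matrix of a path with $\Lambda-1$ sites, and consider a Bloch eigenvector with energy $\varepsilon$ and vertex amplitude $\phi$.

If $\varepsilon$ is not an eigenvalue of $B$, put $\mathcal R=(\varepsilon-B)^{-1}$. Eliminating the interior sites gives

$$
\big(\varepsilon-4\mathcal R_{11}-2\sqrt2\,\mathcal R_{1,\Lambda-1}\cos\vartheta\big)\phi=0 .
$$

Since $\mathcal R_{1,\Lambda-1}=1/\det(\varepsilon-B)\ne0$, a nonzero $\phi$ is possible for at most two momenta per period.

If instead $B\chi=\varepsilon\chi$, projecting the interior equation on $\chi$ gives

$$
(\chi_1\alpha+e^{i\vartheta}\chi_{\Lambda-1}\beta)\,\phi=0 .
$$

Here $\chi_1\ne0$, and $\alpha,\beta$ are linearly independent, so $\phi=0$. This proves the claim.

The operator $e^{iu\lfloor\mathcal X\rfloor/\tau}$ shifts the momentum by $u/\tau$. Dominated convergence therefore gives, at time $\tau$,

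$$
\lim_{\tau\to\infty}\big\langle e^{iu\mathcal X/\tau}\big\rangle=\sum_a\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,|c_a(\vartheta)|^2e^{iu\varepsilon_a'(\vartheta)} .
$$

Thus $\mathcal X/\tau$ converges in distribution to the group velocity. This distribution has no atom at zero, because a nonconstant analytic band has isolated critical points. Hence there are absolute constants $v_0>0$ and $\tau_0$ such that

$$
\Pr(|\mathcal X|\le v_0\tau)\le0.01\qquad\text{for all }\tau\ge\tau_0 . \tag{16}
$$

Reflecting the clock and exchanging $\alpha$ with $\beta$ preserves the Hamiltonian and the initial state. It follows that $\Pr(\mathcal X>v_0\tau)\ge0.495$.

Choose an integer $\tau\ge\max\{\tau_0,(k_*+1)/v_0\}$ of order $k_*$, and set $T=25\tau$. The finite and infinite clock Hamiltonians both have norm at most 4, and their first $T$ powers agree on the initial state. Their evolved states differ by at most

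$$
2\sum_{j\ge T}\frac{(4\tau)^j}{j!}<10^{-6}.
$$

Equations (13), (15) and (16) now give, for the walk generated by $A$,

$$
\operatorname{sgn}(\zeta)\,\langle O\rangle\ \ge\ \tfrac12\,(0.9\times0.495-0.01)-10^{-5}>0.21 . \tag{17}
$$

### 5.4. Choice of the couplings

The machine uses $O(T+n)$ cells, so the window has polynomial length $W=O(\tau)$. Put $K_0=400W(1+W\tau)$. Choose an inverse integer $\lambda\le\lambda_0$, with $1/\lambda$ polynomially bounded, such that

$$
C\lambda W^4(1+2K_0)(1+\tau)\le0.005,
$$

where $C\ge1$ is the constant of Lemma 1. Finally, set

$$
F=\Big\lfloor\frac1{K_0\Omega}\Big\rfloor,\qquad g^2=\frac1{F-1/2}.
$$

Then $K_0\le K\le2K_0$ and $F\ge\lambda^{-2}\ge3W$. Lemma 2 provides the initial string, on a chain of polynomial length $N\ge2F$.

The error in Eq. (5) is at most $0.01$. Since $\|O\|\le1$, Eq. (17) gives $\operatorname{sgn}(\zeta)\langle O\rangle>0.19>1/6$ for the exact evolution under Eq. (1).

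In units of the hopping, the parameters are rational and satisfy

$$
\frac mw\le\frac s\lambda\le N,\qquad \frac{g^2}{w}=\frac{K\Omega}{\lambda}\le1,\qquad wt=\frac{\lambda\tau}{\Omega}\le\lambda\tau K_0(F+1)\le N .
$$

They depend only on the size of the circuit, and the whole instance is computed in polynomial time. This proves the Theorem. ∎

## 6. Consequences for classical and quantum simulation

### 6.1. Tensor networks

Suppose a classical algorithm estimated local densities after a quench of Eq. (1) to error $1/20$, in time polynomial in $N$, $t$ and the couplings. It would solve the quench problem, and so imply BPP = BQP.

Unless these classes coincide, no matrix product state, tree network or other ansatz can provide such an algorithm, whether or not it builds in Gauss's law. Real-time tensor network simulation thus meets a complexity barrier already for an Abelian theory in one dimension. Conversely, an ideal quantum simulator of Eq. (1) is a universal quantum computer. It needs only site-resolved preparation and readout, with no control during the evolution.

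### 6.2. Quantum link models

In the quantum link formulation [1,25], one replaces $E_x$ by $S_x^z$ and $U_x$ by $S_x^+/\sqrt{S(S+1)}$, with $S$ an integer. For $S\ge N$, the physical basis is unchanged, since Eq. (2) gives $|E_x|\le N/2$.

Each hopping amplitude is multiplied by $\sqrt{1-E(E+1)/S(S+1)}$, which differs from one by at most $N^2/S^2$. For $w=1$ and $t\le N$, the two evolutions therefore differ in norm by at most $N^4/S^2$.

For $S=100N^2$, this is $10^{-4}$, well within the margin found in Section 5.4. Hence **the quench problem is also BQP-complete for the $U(1)$ quantum link chain with $S=100N^2$**, which needs $O(\log N)$ qubits per link.

## 7. Conclusions and outlook

We have shown that the simplest lattice gauge theory with dynamical matter can carry out any quantum computation. A strong field turns pair creation into a set of two-level systems, the Coulomb potential lets nested charges read and screen one another, and the initial arrangement of fermions supplies the program. Under the standard assumption BPP ≠ BQP, this establishes a superpolynomial quantum advantage for the model on which both approaches of Ref. [1] are usually tested.

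The result is a worst-case statement. The hard instances have heavy fermions, weak coupling and highly excited initial states. Unlike in the designed chain of Ref. [13], the couplings scale with the system size and must be tuned to inverse-polynomial precision. The constant $s$, and with it the degree of the polynomial overhead, is very large, so the construction is not an experimental proposal. Nor does it conflict with the success of tensor networks for low-energy processes.

It remains open whether hardness persists at fixed $m/w$ and $g^2/w$, in the continuum limit, or at fixed link spin. A further question is whether the shell construction has a counterpart for non-Abelian charges.
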